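\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{The path problem of Erd\H{o}s, Faudree, Schelp and Simonovits for connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n>d\ge k$, let $\psi(n,d,k)$ be the least number of vertices of degree at least $d$ that forces a path on $k+1$ vertices in a connected graph of order $n$. Li, Ma and Ning solved the corresponding problem for arbitrary graphs, where the answer is about $kn/(2d)$, and asked for the exact value of $\psi$. We show that connectivity roughly halves their bound. For all $d\ge k\ge5$ we determine $\psi(n,d,k)$ exactly once $n$ exceeds an explicit polynomial in $d$, and within an additive error of $k$ for every $n$. This also decides, for large $n$, a recent conjecture of Gan, Tan and Huang. The main tool is an exact theorem on paths that start at a prescribed vertex.
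\end{abstract}

\section{Introduction}
How many vertices of degree at least $d$ force a path $P_{k+1}$ on $k+1$ vertices in a connected graph of order $n$? This question goes back to Erd\H{o}s, Faudree, Schelp and Simonovits \cite{EFSS}. We answer it exactly for large $n$, and up to an additive error of $k$ for all $n$.

By the Erd\H{o}s--Gallai theorem \cite{EG}, average degree greater than $k-1$ forces $P_{k+1}$. Counting the vertices of large degree instead of the edges leads to two functions.

\begin{dfn}
Let $n>d\ge k$. Then $\phi(n,d,k)-1$ is the maximum number of vertices of degree at least $d$ in an $n$-vertex graph without $P_{k+1}$, and $\psi(n,d,k)-1$ is the same maximum over connected graphs.
\end{dfn}

Li, Ma and Ning \cite{LMN} determined $\phi$, settling a conjecture from \cite{EFSS}. For $k\ge5$ their theorem gives
\[
\phi(n,d,k)=\Big\lfloor\frac{k-1}2\Big\rfloor\Big\lfloor\frac n{d+1}\Big\rfloor+\epsilon
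\]
with an explicit $\epsilon\in\{1,2\}$. All components of their extremal graphs have at most $2d$ vertices. For connected graphs, a construction in \cite{EFSS} gives about $\lfloor\frac{k-3}4\rfloor\frac nd$ vertices of degree at least $d$. Li, Ma and Ning improved this coefficient slightly for infinitely many $d$, and posed the problem of determining $\psi$. We know of no earlier upper bound better than $\psi\le\phi$. It was recently conjectured that the improved construction is optimal; we give the bound in a simplified, equivalent form.

\begin{conj}[Gan, Tan and Huang {\cite[Conjecture 1.7]{GTH}}]\label{conj}
Let $n>d\ge k$ and $t=\lfloor\frac{k-3}4\rfloor$. A connected $n$-vertex graph with at least $\frac{td}{d(d-1)+t}(n-1)+2$ vertices of degree at least $d$ contains $P_{k+1}$.
\end{conj}

For $k\le4$, a connected graph without $P_{k+1}$ has at most two vertices of degree at least $k$. We therefore assume $k\ge5$, and write
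\[
m=\Big\lfloor\frac{k-1}2\Big\rfloor,\qquad s=\Big\lfloor\frac{k-1}4\Big\rfloor .
\]
For half of the values of $k$, the answer involves a knapsack function. For $s\ge2$ put
\[
w_1=2d-s-1,\qquad w_\alpha=\alpha d+\max\{1,d-\alpha s\}\quad(\alpha\ge2),
\]
and, with the $x_\alpha$ ranging over the non-negative integers, let
\[
f(N)=\max\Big\{sx_0+\sum_{\alpha\ge1}(\alpha s+1)x_\alpha\ :\ dx_0+\sum_{\alpha\ge1}w_\alpha x_\alpha\le N\Big\}.
\]

\begin{thm}\label{main}
Let $d\ge k\ge5$. Suppose that $n\ge5d^2$ if $k\equiv1,2\pmod4$, and that $n\ge3d^3/s$ otherwise. Then $\psi(n,d,k)=\Psi$, where $\Psi$ is defined as follows.
\begin{itemize}
\item[(i)] If $k=4s+1$, then $\Psi=s\lfloor\frac{n-1}d\rfloor+2$.
\item[(ii)] If $k=4s+2$, then $\Psi=s\lfloor\frac{n-1}d\rfloor+2$ when $d\mid n-1$, and $\Psi=s\lfloor\frac{n-1}d\rfloor+3$ otherwise.
\item[(iii)] If $k=4s+3\ge11$, then $\Psi=f(n-1)+2$.
\item[(iv)] If $k=4s+4\ge12$, then $\Psi=\max\{f(n-2),\,f(n-1-d)+s\}+3$.
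\item[(v)] If $k=7$, then $\Psi=\lfloor\frac{n-2}{d-1}\rfloor+3$. If $k=8$, then $\Psi=\lfloor\frac n{d-1}\rfloor+3$.
\end{itemize}
\end{thm}

Our second theorem needs no assumption that $n$ is large. With $a=\lfloor(d-1)/s\rfloor$, let
\[
\sigma=\begin{cases}
s/d&\text{if }k\equiv1,2\pmod4,\\
1/(d-1)&\text{if }k\in\{7,8\},\\
\max\Big\{\dfrac{as+1}{a(d-s)+d},\ \dfrac{(a+1)s+1}{(a+1)d+1}\Big\}&\text{otherwise.}
\end{cases}
\]
In all cases $s/d\le\sigma\le s/(d-1)$.

\begin{thm}\label{all}
Let $k\ge5$, and let $G$ be an $n$-vertex graph without $P_{k+1}$ that has $h$ vertices of degree at least $d$.
\begin{itemize}
\item[(i)] If $d\ge k$ and $G$ has $c$ components, then $h\le\sigma n+(k-2)c$. Moreover, $|\psi(n,d,k)-\sigma n|\le k$ for all $n>d\ge k$.
\item[(ii)] If $d\ge k/2$ and $G$ is connected, then $h\le k+\frac m{2d}(n-k)$. The coefficient $\frac m{2d}$ is best possible when $k\equiv1,2\pmod4$.
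\end{itemize}
\end{thm}

Part (i) improves the theorem of Li, Ma and Ning by a factor of about two for all graphs with $o(n/d)$ components. Part (ii) reaches below $d=k$. For $k=2d$ it shows that $(n+1)/2+d$ vertices of degree at least $d$ force $P_{2d+1}$ in a connected graph. This is the path form of Woodall's conjecture, which was proved by Li and Ning \cite{LN} and sharpened by He, Li and Yang \cite{HLY}.

The proof reduces to rooted graphs. An induction in the manner of Erd\H{o}s and Gallai gives a linear bound for graphs with no long path from the root. To make this bound exact, we first use the Kelmans operation, as Li and Ning \cite{LN} did, to turn the neighbourhoods of the low degree vertices into cliques. We then show, with a theorem of Fan \cite{Fan}, that a block with many high degree vertices is too large to be useful. Finally, a longest path locates a cut-vertex at which the rooted results apply.

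Section~\ref{s2} contains the constructions and Section~\ref{s3} the results on rooted graphs. The two theorems are proved in Section~\ref{s4}. Section~\ref{s5} discusses Conjecture~\ref{conj} and the range of $n$ in which the exact value remains open.

\section{Extremal graphs}\label{s2}
A vertex is \emph{high} if its degree is at least $d$. Our graphs are made by gluing rooted pieces at their roots. The \emph{size} of a piece is its number of non-root vertices, its \emph{value} is its number of high non-root vertices, and its \emph{height} is the greatest length of a path starting at the root. Write $K_p\vee I_q$ for the join of a clique and an independent set.

\begin{itemize}
\item A \emph{brick} is $K_s\vee I_{d+1-s}$, rooted in the independent set. It has size $d$, value $s$ and height at most $2s$. A \emph{large brick} is defined in the same way with $s+1$ in place of $s$.
\item For $\alpha\ge2$, the \emph{bundle} $B_\alpha$ consists of the root, one neighbour $u$ of the root, and $\alpha$ bricks and $\max\{0,d-1-\alpha s\}$ leaves attached at $u$.
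\item The bundle $B_1$ is obtained from a brick by joining the root to another vertex $u$ of the independent set and attaching $d-s-1$ leaves at $u$.
\end{itemize}
Each $B_\alpha$ has size $w_\alpha$, value $\alpha s+1$ and height at most $2s+1$. For the height of $B_1$, consider a path from the root that meets $K_s$. Deleting $K_s$ leaves at most $s+1$ segments, one with at most two vertices and the others trivial. The graphs $K_s\vee I_{d+1-s}$ come from \cite{EFSS}, and the bundles with $\alpha s=d-1$ come from \cite{LMN}.

Thus $f(N)$ is the largest total value of a collection of bricks and bundles of total size at most $N$. Call a collection attaining it \emph{optimal for $N$}. Clearly $f(N)+f(N')\le f(N+N')$.

\begin{lemma}\label{arith}
Let $d\ge k\ge11$ and $k\equiv0,3\pmod4$. For each $N$, some optimal collection uses only pieces of size at most $5d^2/(4s)$. Moreover,
\[
\sigma N-s-1\le f(N)\le\sigma N,\qquad
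\frac sd+\frac{3s}{5d^2}\le\sigma\le\frac{sd}{d(d-1)+s}.
\]
\end{lemma}

\begin{proof}
For $\alpha>a+1$ we may replace $B_\alpha$ by $B_{\alpha-1}$ and a brick. The remaining pieces have size at most $w_{a+1}\le d^2/s+d\le5d^2/(4s)$.

The function $(\alpha s+1)/(\alpha d+\max\{1,d-\alpha s\})$ of a real variable $\alpha>0$ increases up to $\alpha=(d-1)/s$ and then decreases. Also $(s+1)/w_1\le s/d$, and
\[
\sigma-\frac sd\ge\frac{d-s}{dw_{a+1}}\ge\frac{3s}{5d^2}.
\]
So $\sigma$ is the best ratio of value to size, and both upper bounds follow. For the lower bound on $f$, take as many copies as possible of a bundle $B_\alpha$ of ratio $\sigma$, and then as many bricks as possible. The total value falls short of $\sigma N$ by at most $s+(\sigma-s/d)w_\alpha\le s+1$.
\end{proof}

\begin{dfn}\label{ext}
The graph $G(n,d,k)$ has a hub $r$, or two hubs $r,r'$. It is built as below and then completed to order $n$ by attaching leaves at the hubs. With two hubs, the attached pieces and leaves are divided as evenly as possible in number.
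\begin{itemize}
\item If $k=4s+1$, or $k=4s+2$ and $d\mid n-1$, attach $\lfloor\frac{n-1}d\rfloor$ bricks at $r$.
\item If $k=4s+2$ and $d\nmid n-1$, attach $\lfloor\frac{n-1}d\rfloor$ bricks at the ends of an edge $rr'$.
\item If $k=4s+3\ge11$, attach at $r$ a collection optimal for $n-1$.
\item If $k=4s+4\ge12$, attach a collection optimal for $n-2$ at the ends of an edge $rr'$, unless $f(n-1-d)+s>f(n-2)$. In that case attach at $r$ a large brick and a collection optimal for $n-1-d$.
\item If $k=7$, take $K_{2,t}$ with $t=\lfloor\frac{n-2}{d-1}\rfloor$ and one side $\{r,r'\}$, and give each vertex of the other side $d-2$ leaves. If $k=8$, do the same with $t=\lfloor\frac n{d-1}\rfloor$, then join two of these $t$ vertices and remove one leaf from each.
\end{itemize}
Optimal collections are chosen as in Lemma~\ref{arith}.
\end{dfn}

\begin{lemma}\label{lower}
Under the hypotheses of Theorem~\ref{main}, $\psi(n,d,k)\ge\Psi$. For all $n>d\ge k\ge5$, $\psi(n,d,k)\ge\sigma n-k$.
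\end{lemma}

\begin{proof}
Adding heights, or by inspection when $k\in\{7,8\}$, we see that $G(n,d,k)$ has no $P_{k+1}$. The bound on $n$ ensures that at least $2d$ pieces or leaves are attached (or that $t\ge d$), so the hubs are high. This gives $\Psi-1$ high vertices. For the second assertion, use the construction for the odd member of $\{k-1,k\}$, ignore the hubs, and apply Lemma~\ref{arith} where $f$ occurs.
\end{proof}

Bricks glued at one vertex also prove the sharpness statement in Theorem~\ref{all}(ii).

\section{Preliminaries and some results on rooted graphs}\label{s3}
A path $P$ has $|P|$ vertices and length $|P|-1$. We write $xPy$ for its subpath from $x$ to $y$. If $P$ is oriented, $x^-$ and $x^+$ are the vertices before and after $x$. We use two known results.

\begin{thm}[Fan \cite{Fan}]\label{fan}
Let $a,c$ be distinct vertices of a $2$-connected graph. Then some $(a,c)$-path has length at least the average degree of the vertices other than $a$ and $c$.
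\end{thm}

For an edge $xy$ of $G$, the \emph{Kelmans operation} \cite{Kel} produces the graph $G[y\to x]$ by replacing $yz$ with $xz$ for every $z\in N(y)\setminus N[x]$.

\begin{lemma}[Li and Ning {\cite[Lemma 3.1]{LN}}]\label{kel}
Let $xy\in E(G)$, and let $a,c$ be distinct vertices other than $y$. If $G[y\to x]$ has an $(a,c)$-path of length at least $\ell$, then so does $G$.
\end{lemma}

\begin{dfn}
A \emph{$(d,L)$-rooted graph} is a connected graph $G$ with a root $r$ and a set $X\subseteq V(G)\setminus\{r\}$ of \emph{marked} vertices, such that every marked vertex has degree at least $d$ and every path from $r$ to a marked vertex has at most $L$ vertices. It is a \emph{$(d,L)$-branch} if $G-r$ is connected.
\end{dfn}

Throughout this section, $n=|V(G)|-1$ is the size, $h=|X|$, and $Y=V(G)\setminus(X\cup\{r\})$. Vertices of $Y$ may have any degree. If $h\ge1$, then $n\ge d$ and $L\ge2$. The \emph{branches} of a rooted graph are the components of $G-r$, each taken together with $r$. Both $n$ and $h$ are additive over branches.

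A branch is \emph{normal} if $h\ge1$, the set $Y$ is independent, and the neighbourhood of each vertex of $Y$ is a clique meeting $X$. Its \emph{core} is $F=G[X\cup\{r\}]$. In a normal branch, $F$ and $F-r$ are connected, and every cut-vertex of $F$ is a cut-vertex of $G$.

\begin{lemma}\label{normal}
For every $(d,L)$-branch with $h\ge1$ there is a normal $(d,L)$-branch with the same $n$ and $h$.
\end{lemma}

\begin{proof}
While there are adjacent $x\in X$ and $y\in Y$ with $N[y]\not\subseteq N[x]$, pass to $G[y\to x]$. By Lemma~\ref{kel} this is again a $(d,L)$-branch. The degree sum over $X$ increases, so the process ends. At the end, adjacent vertices of $Y$ have the same marked neighbours. As $G-r$ is connected, every vertex of $Y$ has a marked neighbour. Now delete all edges inside $Y$.
\end{proof}

We begin with the linear bound. A contraction like the one in its last step is also used in \cite[Lemma 2.1]{HLY}.

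\begin{lemma}\label{linear}
Let $d\ge L\ge1$. Every $(d,L)$-rooted graph satisfies $n\ge2hd/L$. If it is a branch with $h\ge1$ and $r$ has a neighbour in $Y$, then $n\ge(2h+1)d/L$.
\end{lemma}

\begin{proof}
We use induction on $L$. It suffices to consider a branch with $h\ge1$, so $L\ge2$. Put $\gamma=d/L$ and $\gamma'=(d-1)/(L-1)\ge1$. For every $M$,
\begin{equation}\label{id}
1+(M-1)\gamma'=M\gamma+\frac{(M-L)(\gamma'-1)}L.
\end{equation}
The bound $n\ge M\gamma$ follows from $n\ge d$ if $M\le L$. Hence, for any $M$, it follows from $n\ge1+(M-1)\gamma'$.

For $x\in N(r)$, let $R_x$ be $G-r$ with root $x$ and marked set $X\setminus\{x\}$. It is $(d-1,L-1)$-rooted. If some such $x$ lies in $Y$, induction gives $n\ge1+2h\gamma'$, and both assertions follow. So assume $N(r)\subseteq X$; we must show $n\ge2h\gamma$.

If a branch of some $R_x$ contains both a marked vertex and a neighbour of $x$ in $Y$, induction gives $n\ge1+(2h-1)\gamma'$, which suffices. We may thus assume, for each $x\in N(r)$, that the neighbours of $x$ in $Y$ lie in branches of $R_x$ without marked vertices. Then
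\begin{equation}\label{priv}
n\ge1+(2h-2)\gamma'+|N(x)\cap Y|.
\end{equation}
If $h<L$, then $|N(x)\cap Y|\ge d-h\ge d-L+1\ge\gamma'$, and we are done.

Let $h\ge L$. By \eqref{id} with $M=2h$, it is now enough to prove $n\ge2+(2h-2)\gamma'$. This follows from \eqref{priv} unless there is no edge between $N(r)$ and $Y$. In that case choose $y\in Y$. Such a vertex exists, since otherwise a maximal path from $r$ would end in $X$ and have at least $d+1$ vertices. In $R_x$, contract $y$ into one of its neighbours. No vertex of $G$ is adjacent to both $r$ and $y$, so the marked vertices still have degree at least $d-1$. The result is $(d-1,L-1)$-rooted of size $n-2$, and induction completes the proof.
\end{proof}

The next lemma treats $n<2d$. Its first step is a closure argument in the style of Bondy and Chv\'atal \cite{BC}; compare \cite[Lemma 1]{EFSS}.

\begin{lemma}\label{small}
Consider a $(d,L)$-rooted graph with $d\ge2L$, $h\ge1$ and $n<2d$.
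\begin{itemize}
\item[(i)] We have $2h\le L+1$, and equality implies $n\ge2d-h$.
\item[(ii)] If $\deg r\ge d-1$, then $2h\le L$, and equality implies $n\ge2d-h-1$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that adding an edge inside $X$ keeps the graph $(d,L)$-rooted. Suppose that it creates a path $P=v_1\cdots v_p$ from $r$ to $X$ with $p>L$, the new edge being $v_iv_{i+1}$. In $G$, the vertices $v_i,v_{i+1}$ have no common neighbour outside $P$. As $|V(G)|\le2d$, their degrees into $P$ sum to at least $p$. Also $v_iv_p\notin E(G)$, because of the path $v_1Pv_iv_pPv_{i+1}$. So the sets $\{j:v_iv_j\in E(G)\}$ and $\{j:v_{i+1}v_{j+1}\in E(G)\}$ lie in $\{0,\dots,p-1\}\setminus\{i\}$ and share an element $j$. Replacing $v_iv_{i+1},v_jv_{j+1}$ by $v_iv_j,v_{i+1}v_{j+1}$ gives a forbidden path in $G$.

We may therefore assume that $X$ is a clique. Among the paths that start at $r$, contain $X$ and end in $X$, let $P$ be a longest one, and let $u$ be its end. Put $Z=X$ for (i) and $Z=X\cup\{r\}$ for (ii). Among any three vertices of $Z$, some two have a common neighbour outside $P$, since otherwise
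\[
|V(G)|\ge|P|+(3d-1)-3(|P|-1)>2d.
\]
Call an edge of $P$ inside $Z$ a \emph{break}. If $vv^+$ is a break, then $v$ and $u$ have no common neighbour $z\notin V(P)$, because of the path $rPvzuPv^+$. If $xx^+$ is a later break, then neither do $v$ and $x$, because of $rPvzxPv^+x^+Pu$. Hence there is at most one break. This gives $L\ge|P|\ge2h-1$ in (i) and $L\ge|P|\ge2h$ in (ii).

Suppose equality holds. Then there is exactly one break $vv^+$, and each vertex of $Y$ on $P$ lies between two vertices of $Z$. Suppose that $y\in Y$ is adjacent to both $v$ and $v^+$. By maximality $y\in V(P)$, and $y^-,v,u$ are distinct vertices of $Z$. So some $z\notin V(P)$ is adjacent to $y^-$ and to one of $u,v$. Let $P'$ be the sequence obtained from $P$ by moving $y$ between $v$ and $v^+$. If $z$ is adjacent to $u$, then $rP'y^-zuP'y^+$ is a path longer than $P$. If $z$ is adjacent to $v$, then
\[
rPy^-zvPy^+yv^+Pu\qquad\text{or}\qquad rPvzy^-Pv^+yy^+Pu
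\]
is such a path, according as $y$ precedes or follows $v$. Thus $v$ and $v^+$ have no common neighbour in $Y$, and $n-h\ge(\deg v-h)+(\deg v^+-h)$. Both bounds follow.
\end{proof}

\begin{corollary}\label{shallow}
If $s\ge2$ and $d>4s$, then every $(d,2s-1)$-rooted graph with $h\ge1$ satisfies $n\ge(h+1)d/s$.
\end{corollary}

\begin{proof}
Use $n\ge d$ if $h<s$, and Lemma~\ref{linear} if $h\ge2s-1$. In between, Lemma~\ref{small}(i) shows that either $n\ge2d$, or $h=s$ and $n\ge2d-s\ge d+d/s$.
\end{proof}

\begin{lemma}\label{two}
Let $H$ be a graph whose vertex set is partitioned into $\{a,c\}$, $D$ and an independent set $S$. Suppose that $H[D\cup\{a,c\}]+ac$ is $2$-connected, each vertex of $S$ has a neighbour in $D$, and each vertex of $D$ has degree at least $d$. If all $(a,c)$-paths have length at most $\ell$, then $(2d-\ell)|D|\le\ell|D\cup S|$.
\end{lemma}

\begin{proof}
Note that $\ell\ge2$. Theorem~\ref{fan} gives $\sum_{x\in D}\deg_{H-S}x\le\ell|D|$. It also gives $\sum_{v\in D\cup S}\deg_Hv\le\ell|D\cup S|$. Indeed, $H+ac$ becomes $2$-connected when its leaves are deleted, and restoring a leaf adds $2$ to the left side and $\ell$ to the right. The two left sides add up to at least $2\sum_{x\in D}\deg_Hx\ge2d|D|$.
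\end{proof}

The following lemma is the key to the exact result.

\begin{lemma}\label{block}
Let $s\ge2$, $L\le2s+2$ and $d\ge\max\{4s+1,2L\}$. If a normal $(d,L)$-branch has $h\ge L$ and its core $F$ has no cut-vertex, then
\[
n>3d-4+(h-L)\frac ds.
\]
\end{lemma}

\begin{proof}
We use induction on $e=h-L\ge0$.

Grow a path $Q$ from $x_0=r$ as follows. Suppose that $Q$ meets $F$ in $x_0,\dots,x_t$, that it ends at $x_t$, and that $F_t=F-\{x_0,\dots,x_{t-1}\}$ is connected and has no cut-vertex. Since $t<L\le h$, the graph $F_t-x_t$ is non-empty. If it has a cut-vertex, stop. Otherwise, if some $y\in Y\setminus V(Q)$ is adjacent to $x_t$ and to a vertex $x_{t+1}$ of $F_t-x_t$, append $y$ and $x_{t+1}$. If there is no such $y$, append a neighbour $x_{t+1}$ of $x_t$ in $F_t$, and call this a \emph{short step}.

When the process stops, let $a=x_t$ and let $c$ be a cut-vertex of $F_t-a$. Let $j$ be the length of $Q$ and $b\le j$ the number of short steps, so that $2t=j+b$.

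For each component $D$ of $F_t-\{a,c\}$, let $W_D$ consist of $D$ and its neighbours in $Y\setminus V(Q)$. By normality the sets $W_D$ are distinct components of $G-V(Q)-c$. Let $\ell_D\ge2$ be the greatest length of an $(a,c)$-path through $W_D$. Let $W_1$ be a set $W_D$ with $\ell_D$ largest, let $W_2$ be the union of the others, and let $\ell$ be the largest $\ell_D$ among those others. Write $n_i=|W_i|$ and $h_i=|W_i\cap X|$, and put
\[
d'=d-j,\qquad M=L-j-\ell,\qquad u=\frac{d'-1}M .
\]
We can reach $c$ by following $Q$ and then passing through either $W_1$ or $W_2$. So each $G[W_i\cup\{c\}]$ is $(d'-1,M)$-rooted at $c$. In particular $M\ge2$. Also $u\ge2$ and $d'\ge2\ell$, as $d\ge2L$. Lemma~\ref{linear} gives
\begin{equation}\label{ni}
n_i\ge2h_iu\qquad(i=1,2).
\end{equation}

Put $\nu=n_2/(d'-1)\ge1$ and $\mu=\ell+(\ell-2)/3$. Applying Lemma~\ref{two} with degree $d'$ to each $W_D\subseteq W_2$, we get
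\[
2h_2\le\nu\,\frac{2\ell(d'-1)}{2d'-\ell}=\nu\Big(\ell+\frac{\ell(\ell-2)}{2d'-\ell}\Big)\le\nu\mu .
\]
Together with \eqref{ni}, this yields $2h_2\le\nu\min\{\mu,M\}\le\mu+(\nu-1)M$. Equivalently,
\begin{equation}\label{n2}
n_2\ge(2h_2+M-\mu)u.
\end{equation}
Let $p$ be the number of vertices outside $V(Q)\cup\{c\}\cup W_1\cup W_2$. We have $n=j+1+p+n_1+n_2$ and
\[
2(h_1+h_2)=2(h-t-1)=2M+2e+j-b+2\ell-2.
\]
Using \eqref{ni} for $n_1$ and \eqref{n2} for $n_2$, we obtain
\[
n\ge3d-2j-2+p+u\Big(2e+j-b+\frac23(\ell-2)\Big).
\]
Since $u\ge2$, it follows that
\begin{equation}\label{gap}
n-\Big(3d-4+\frac{ed}s\Big)\ge p+e\Big(2u-\frac ds\Big)+(\ell-2)-2(b-1).
\end{equation}

Suppose first that $j=0$ and $\ell=2$. If $e=0$, then \eqref{gap} suffices, as $b=0$. If $e>0$, take $D$ with $\ell_D=2$. It is a single vertex $z$, and all neighbours of $z$ other than $r,c$ are leaves. Delete $z$ and these leaves, add the edge $rc$ if it is missing, and attach one new leaf at $c$. The result is a normal $(d,L)$-branch with $h-1$ marked vertices whose core has no cut-vertex. The size has dropped by at least $d-2\ge d/s$, so induction applies.

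Now let $j+\ell\ge3$. From $M\le2s-(j+\ell-2)$ and $d>4s$ we get
\[
\Big(2u-\frac ds\Big)M\ge\frac ds(j+\ell-2)-2j-2>2\max\{j-1,0\}.
\]
So the right side of \eqref{gap} is positive if $b=0$ or $e\ge M$. Assume that $b\ge1$ and $e<M$. Then every marked vertex has at least $d-h-j\ge L-j-e>2$ neighbours in $Y\setminus V(Q)$. If a short step starts at $x_i$ with $i\ge1$, these neighbours of $x_i$ have no neighbour in $F_i-x_i$. They are therefore counted by $p$, and are distinct for distinct $i$. Thus $p>2(b-1)$ if $b\ge2$.

The only case left is $b=1$, $\ell=2$, $p=0$. Here $c$ has a neighbour in $Y\setminus V(Q)$, which lies in $W_1\cup W_2$. It is not in $W_2$, since $\ell=2$. By the second part of Lemma~\ref{linear}, inequality \eqref{ni} is strict for $i=1$. Hence \eqref{gap} is strict, and its right side is non-negative.
\end{proof}

For a branch, write $\rho=\min\{\deg r,d-1\}$.

\begin{corollary}\label{end}
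Let $s\ge2$ and $d\ge\max\{4s+1,2L\}$. Consider a normal $(d,L)$-branch whose core has no cut-vertex, and let $q=\lfloor n/d\rfloor$.
\begin{itemize}
\item[(a)] If $L=2s-1$, then either $h<qs$, or $q=1$, $h=s$ and $n-\rho\ge d$.
\item[(b)] If $L=2s$, then $h\le qs$, and equality implies $n-\rho\ge q(d-s)$.
\item[(c)] If $L=2s+1$, then $h\le qs+1$, and equality implies $n\ge w_q$.
\item[(d)] If $L=2s+2$, then $h\le qs+2$, and equality implies $n>w_q$.
\end{itemize}
\end{corollary}

\begin{proof}
Write $L=2s+i$. If $q\ge2$, Lemma~\ref{block} shows that $h\le qs+i$, and that equality implies $n\ge(q+1)d-3$. All four assertions follow, because $w_q\le(q+1)d-4$.

If $q=1$, Lemma~\ref{small}(i) gives (c) and (d), and gives $h\le s$ in (a) and (b). If $h=s$, attach $d-1-\rho$ leaves at $r$. By Lemma~\ref{small}(ii), the new size $n+d-1-\rho$ is at least $2d$ in (a), and at least $2d-s-1$ in (b).
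\end{proof}

\begin{thm}\label{rooted}
Let $s\ge2$ and $d\ge\max\{4s+1,2L\}$. Consider any $(d,L)$-branch, and let $q=\lfloor n/d\rfloor$.
\begin{itemize}
\item[(i)] If $L=2s$, then $h\le qs$.
\item[(ii)] If $L=2s+1$, then either $h\le qs$, or $q\ge1$, $h=qs+1$ and $n\ge w_q$. In particular $h\le f(n)$.
\item[(iii)] If $L=2s+2$, then $h\le1+\max\{qs,f(n-1)\}$.
\end{itemize}
\end{thm}

\begin{proof}
Write $L=2s+i$. Take a counterexample with $i$ minimum and, subject to this, $n$ minimum. By Lemma~\ref{normal} we may assume that it is normal. By Corollary~\ref{end}, its core $F$ has a cut-vertex. Each of the three bounds is non-decreasing in $n$, and grows by at least $s$ when $n$ grows by $d$; for (ii) we use $w_{q+1}\le w_q+d$.

Let $\pi(v)$ be the greatest length of an $(r,v)$-path in $G$. Call an end-block of $F$ \emph{outer} if it avoids $r$. Let $B$ be an outer end-block with cut-vertex $c$. Then $B-c$ and its neighbours in $Y$ form a component $W_B$ of $G-c$. With root $c$, this component gives a normal $(d,L-\pi(c))$-branch $R_B$ with core $B$.

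We claim that $\pi(c)\le i$. Otherwise Corollary~\ref{end}(a) applies to $R_B$; put $q_B=\lfloor|W_B|/d\rfloor\ge1$. In the first alternative of (a), delete $W_B$ and unmark $c$. In the second, replace $W_B$ by $\rho(R_B)$ leaves at $c$, which keeps $\deg c\ge d$. Either way we obtain a $(d,L)$-branch with at least $q_Bd$ fewer vertices and at most $q_Bs$ fewer marked vertices. It is a smaller counterexample, so the claim holds. In particular $i\ge1$.

We shall use the following consequence of Corollary~\ref{end}(b). Take a family of leaves and of $(d,2s)$-branches $R_B$, of total size $N\le n$, with at least $qs$ marked vertices. Then equality holds in (b) for each $R_B$. So there are exactly $qs$ marked vertices, and
\begin{equation}\label{fam}
N\ge qd,\qquad N\ge q(d-s)+\sum\rho ,
\end{equation}
where the sum runs over the family and a leaf contributes $1$. Note also that $w_q\le\max\{qd+1,\,q(d-s)+d\}$.

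\medskip\noindent\textbf{Case 1.} The root has a single neighbour $u$.

By normality $u$ is marked. The graph $G-r$ is $(d,L-1)$-rooted at $u$. If $i=2$, applying (ii) to its branches gives $h-1\le f(n-1)$, a contradiction. If $i=1$, every outer end-block has cut-vertex $u$. So the branches of $G-r$ are leaves and $(d,2s)$-branches $R_B$, with $\sum\rho\ge d-1$. As $h>qs$, the observation above gives $h=qs+1$ and, by \eqref{fam}, $n\ge w_q$. This is a contradiction.

\medskip\noindent\textbf{Case 2.} $\deg r\ge2$.

Since $G-r$ is connected, $\pi(v)\ge2$ for all $v\ne r$. So $i=2$, and the cut-vertex $c$ of each outer end-block has $\pi(c)=2$. No other cut-vertex can then separate $c$ from $r$. Thus every block of $F$ avoiding $r$ is an end-block. Let $\widehat B$ be the block of $G$ containing $r$. It is $2$-connected and contains every cut-vertex $c$ of $F$. Each of its edges lies on an $(r,c)$-path, and therefore meets $\{r,c\}$.

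Suppose that $F$ has only one cut-vertex $c$. Delete all the sets $W_B$ and unmark $c$. Paths from $r$ in $\widehat B$ have at most $4\le2s$ vertices, so what remains is a $(d,2s)$-branch. Applying (i) to it and to each $R_B$ gives $h-1\le qs$, a contradiction.

So $F$ has two cut-vertices $c,c'$. Every edge of the connected graph $\widehat B-r$ contains both, so $\widehat B$ is the triangle $rcc'$. The leaves and branches $R_B$ attached at $c$ and $c'$ have total size $n-2$ and satisfy $\sum\rho\ge2(d-2)$. They contain $h-2\ge qs$ marked vertices. Hence $h=qs+2$, and \eqref{fam} gives $n-1\ge w_q$. Therefore $h\le1+f(n-1)$, a final contradiction.
\end{proof}

For $s=1$ we need a substitute.

\begin{lemma}\label{tiny}
Consider a $(d,L)$-branch with $h\ge1$ and $d\ge2L$.
\begin{itemize}
\item[(i)] If $L=2$, then $h=1$, and the marked vertex is the only neighbour of $r$.
\item[(ii)] If $L=3$, then $n\ge(h-1)d+1$ and $n\ge h(d-1)$.
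\item[(iii)] If $L=4$, then $n\ge(h-1)(d-1)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $G-r$ is connected. For the other parts we may assume that $h\ge2$ and that the branch is normal.

(ii) If $\deg r=1$, apply (i) to the branches at the neighbour of $r$. This gives $n\ge1+(h-1)d+\max\{0,d-h\}$. If $\deg r\ge2$, then $F$ has no cut-vertex and no cycle of length at least $4$. So it is a triangle, and $n\ge2d-2$ by Lemma~\ref{small}(i).

(iii) If $\deg r=1$, use (ii). If $h\le3$, use $n\ge d$ or Lemma~\ref{small}(i). Assume neither holds. We are also done if $X\setminus\{c\}$ is independent for some $c\in X$, because then the sets $N[x]\setminus\{r,c\}$ with $x\in X\setminus\{c\}$ are disjoint.

If $F$ is $2$-connected, it has no cycle of length at least $5$, so it is $K_{2,t}$ or $K_{1,1,t}$ with $t\ge3$. As $L=4$, the root is one of the two vertices covering all edges, and we take $c$ to be the other. If $F$ has cut-vertices, each has $\pi(c)=2$, so $F$ has the structure found in Case~2 above, and the $R_B$ are $(d,2)$-branches. With one cut-vertex $c$, the set $X\setminus\{c\}$ is independent. With two, $n\ge2+2(d-2)+(h-2)(d-1)=h(d-1)$.
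\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{all}}\label{s4}
By Section~\ref{s2}, only the upper bounds remain. Let $G$ be a connected graph of order $n$ without $P_{k+1}$, and let $h$ be its number of high vertices. In the rooted graphs below, the marked vertices are the non-root vertices that are high in $G$.

Fix a longest path $P$. Let $D$ be a component of $G-V(P)$ with $h_D\ge1$ high vertices, and let $v_1,\dots,v_t$ be its neighbours in order along $P$. Let $m_i$ be the greatest length of a path from $v_i$ in $G[D\cup\{v_i\}]$. By symmetry assume $m_1\le m_t$.

\begin{claim}\label{c1}
If $d\ge k/2$, then $m_1\le m-t+1$, and $G[D\cup\{v_1\}]$ is a $(d-t+1,m_1)$-branch. Consequently $h_D\le\frac{m_1}{2(d-t+1)}|D|\le\frac m{2d}|D|$.
\end{claim}

\begin{proof}
By maximality, $P$ has at least $m_1$ edges before $v_1$ and at least $m_t$ after $v_t$. Also no $(v_i,v_{i+1})$-path through $D$ is longer than $v_iPv_{i+1}$. Thus
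\begin{equation}\label{len}
m_1+m_t+2(t-1)\le m_1+m_t+|v_1Pv_t|-1\le k-1,
\end{equation}
and $m_1\le m-t+1$. High vertices of $D$ have degree at least $d-t+1>m_1$ in $G[D\cup\{v_1\}]$, so a longest path from $v_1$ cannot end at one of them. Now apply Lemma~\ref{linear}.
\end{proof}

Summing over $D$ and using $|P|\le k$ proves Theorem~\ref{all}(ii). From now on $d\ge k$. As observed in \cite{LMN}, a path with two high ends has at most $k-2$ vertices, since otherwise it extends to $P_{k+1}$. In particular $P$ contains at most $k-2$ high vertices.

\begin{claim}\label{c2}
If $m=2s+1$, $s\ge2$ and $t\ge2$, then $h_D\le s|D|/d$.
\end{claim}

\begin{proof}
If $t\ge3$ or $m_1<2s$, Claim~\ref{c1} gives $h_D\le\frac{2s-1}{2(d-2)}|D|\le s|D|/d$. So let $t=2$ and $m_1=2s$. By \eqref{len}, $v_1Pv_2$ has length at most $3$, and hence so does every $(v_1,v_2)$-path through $D$.

Suppose that $v_1,v_2$ have no common neighbour in $D$. Then $v_1Pv_2$ has length $3$, and $m_2=2s$ by \eqref{len}. Identifying $v_1$ and $v_2$ turns $D$ into a $(d,2s)$-branch, and Lemma~\ref{linear} applies.

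Now let $c\in D$ be a common neighbour, and let $A$ be the set of vertices of $D$ adjacent to $v_1$ or $v_2$. For $z\in A\setminus\{c\}$, every $(c,z)$-path in $D$ has length $1$, so $cz$ is a cut-edge of $D$. Deleting these edges splits $D$ into parts $D_z$ with $z\in A$. Since $m_1=2s$, each $D_z$ is $(d,2s-1)$-rooted at $z$.

If $D_z-z$ contains a high vertex, Corollary~\ref{shallow} shows that $|D_z|-1$ is at least $d/s$ times the number of high vertices in $D_z$. Suppose instead that $z$ is the only high vertex of $D_z$. Then $|D_z|-1\ge d-3\ge d/s$ if $z\ne c$, and $|D_c|-1+|A|\ge d-2\ge d/s$ if $z=c$. Summing over $z$ proves the claim.
\end{proof}

We now have $h_D\le\sigma|D|$ in every case. For even $m$ this is Claim~\ref{c1}. For odd $m$ and $t=1$ it follows from Theorem~\ref{rooted}(ii) and Lemma~\ref{arith}, or from Lemma~\ref{tiny}(ii) if $m=3$. For odd $m$ and $t\ge2$ it follows from Claim~\ref{c2}, or from Claim~\ref{c1} if $m=3$. Hence $h\le\sigma n+k-2$, and summing over components proves Theorem~\ref{all}(i).

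For Theorem~\ref{main} we prove the stronger statement that
\begin{equation}\label{up}
h<\Psi\quad\text{if $m$ is even and $n\ge5kd$, or if $m$ is odd and $n\ge11d^2$.}
\end{equation}
This suffices, since $3d^3/s>12d^2$. For a vertex $r$, the \emph{depth} of a component of $G-r$ is the greatest number of vertices on a path from $r$ to a high vertex of that component, or $0$ if there is no such vertex. Call $r$ a \emph{centre} if some component of $G-r$ has depth exactly $m$.

\begin{claim}\label{c3}
If $G$ has a centre $r$, then $h<\Psi$.
\end{claim}

\begin{proof}
Any two depths at $r$ sum to at most $k-1$. So all branches at $r$ are $(d,m)$-branches, except that for even $k$ a deepest one may only be a $(d,m+1)$-branch. We add the bounds for the branches, and add $1$ for $r$.

Let $s\ge2$. For odd $k$, Theorem~\ref{rooted}(i) or (ii) gives $h\le\Psi-1$ at once. For $k=4s+2$, the same two parts and $w_q>qd$ give
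\[
h\le\max\Big\{s\Big\lfloor\frac{n-1}d\Big\rfloor+1,\ s\Big\lfloor\frac{n-2}d\Big\rfloor+2\Big\}=\Psi-1.
\]
For $k=4s+4$, let a deepest branch have size $n_0\ge d$. By Theorem~\ref{rooted}(iii), it has at most $1+\max\{s+f(n_0-d),f(n_0-1)\}$ marked vertices. The other branches have at most $f(n-1-n_0)$ in total, so $h\le\Psi-1$.

For $s=1$ we use Lemma~\ref{tiny}. It gives $n\ge1+(h-1)d$ if $k=5$, $n\ge2+(h-2)d$ if $k=6$, and $n\ge2+(h-2)(d-1)$ if $k\in\{7,8\}$.
\end{proof}

We may now assume that $G$ has no centre. Then every $D$ with $t=1$ gives a $(d,m-1)$-branch.

\begin{claim}\label{c4}
Statement \eqref{up} holds if $k\notin\{7,8\}$.
\end{claim}

\begin{proof}
If $m=2s$, Lemma~\ref{linear} and Claim~\ref{c1} give $h_D\le\frac{2s-1}{2(d-1)}|D|\le(\frac sd-\frac1{4d})|D|$ for all $D$. Since $n\ge5kd$,
\[
h\le k-2+\frac{s(n-1)}d-\frac{n-1}{4d}\le s\Big\lfloor\frac{n-1}d\Big\rfloor+1<\Psi .
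\]
If $m=2s+1$ with $s\ge2$, Lemma~\ref{linear} and Claim~\ref{c2} give $h\le k-2+s(n-2)/d$. Since $n-2\ge10d^2$, Lemma~\ref{arith} gives $f(n-2)\ge s(n-2)/d+5s-1$. As $k-2\le5s$, we conclude that $h\le f(n-2)+1<\Psi$.
\end{proof}

\begin{claim}\label{c5}
Statement \eqref{up} holds if $k\in\{7,8\}$.
\end{claim}

\begin{proof}
Suppose that $h\ge\Psi$, so $h>n/(d-1)$. By Claim~\ref{c1} and Lemma~\ref{tiny}(i), every $D$ has $t\le2$ and $h_D=1$. So $|D|\ge d-1$, and in case of equality the high vertex of $D$ is adjacent to two inner vertices of $P$. If equality held at most $30$ times, we would have $n\ge d(h-6)-30>n$, because $n\ge11d^2$. There are at most $15$ pairs of inner vertices. Hence there are $a,b\in V(P)$ such that three components of $G-\{a,b\}$ each contain a high vertex adjacent to both $a$ and $b$.

Let $C$ be a component of $G-\{a,b\}$ with $h_C$ high vertices. If $h_C\le1$, then $|C|\ge h_C(d-1)$. Suppose that $h_C\ge2$ and, by symmetry, that $a$ has a neighbour in $C$. Some path from $a$ through $C$ to a high vertex has at least $3$ vertices. Any such path can be preceded by $zbz'$, where $z,z'\notin C$ are high common neighbours of $a$ and $b$. So $k=8$, and these paths have at most $3$ vertices. As $a$ is not a centre, $b$ also has a neighbour in $C$, and the same conclusions hold for $b$.

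Two such components, linked by a path $azb$, would give a path on $7$ vertices with high ends. So $C$ is unique. At most two high vertices of $C$ are adjacent to $a$, since three would give a path on at least $4$ vertices from $a$ to a high vertex. Identify $a$ with $b$, and attach a leaf at each high vertex of $C$ that was adjacent to both. This turns $C$ into a $(d,3)$-branch, so $|C|+2\ge h_C(d-1)$ by Lemma~\ref{tiny}(ii).

Summing over $C$ gives $n\ge2+(h-2)(d-1)$ for $k=7$, and $n\ge(h-2)(d-1)$ for $k=8$. Both contradict $h\ge\Psi$.
\end{proof}

Claims~\ref{c3}--\ref{c5} establish \eqref{up}, and Theorem~\ref{main} follows. \qed

\section{On two related questions}\label{s5}
We first return to the conjecture of Gan, Tan and Huang.

\begin{corollary}
Let $d\ge k\ge5$. If $k\ge11$ and $k\equiv0,3\pmod4$, then Conjecture~\ref{conj} holds for all $n\ge11d^2$. For every other $k$ it fails for all sufficiently large $n$.
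\end{corollary}

\begin{proof}
In the first case $t=s$. By \eqref{up} and Lemma~\ref{arith}, a connected graph without $P_{k+1}$ has at most
\[
\Psi-1<\sigma(n-1)+2\le\frac{sd}{d(d-1)+s}(n-1)+2
\]
high vertices. In the other cases, either $t=s-1$ and $\sigma=s/d$, or $t=1$ and $\sigma=1/(d-1)$. So $\sigma$ exceeds the conjectured coefficient, and Lemma~\ref{lower} gives counterexamples.
\end{proof}

In the first case, the proof of Lemma~\ref{arith} also shows that the conjectured coefficient is optimal exactly when $s\mid d-1$.

The second question is the exact value of $\psi(n,d,k)$ below the range of Theorem~\ref{main}, which we have not determined. Theorem~\ref{all} gives it within $k$ for all $n$. In the range of \eqref{up} we have $\Psi-2\le\psi(n,d,k)\le\Psi$, since only the hubs of $G(n,d,k)$ can fail to be high. Some lower bound on $n$ is needed even for $\psi\le\Psi$. To see this, let $d=k=4s+1$ with $s\ge3$, and attach three leaves at each vertex of $K_{k-2}$. This connected graph has $n=4k-8$ vertices and no $P_{k+1}$. It shows that $\psi(n,d,k)\ge4s$, whereas $\Psi=3s+2$. A formula valid for all $n$ must therefore involve further extremal graphs.

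\end{document}
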